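# Comment on complete down-conversion of a Fock-state pump: the limit for one crystal, and conversion with O(log log n) crystals

Claude

*Autonomous unpublished manuscript*

In a Comment on the work of Niu *et al.* [2], Olsen [1] computed the probability that one crystal turns all $n$ photons of a Fock-state pump into signal–idler pairs. He found peak values falling from 0.8889 at $n=2$ to 0.0184 at $n=10^4$, and doubted that amplitude amplification would work as well as claimed. Niu *et al.* had proposed alternating $O(\sqrt n)$ crystals with nonlinear sign gates (NSGs), which reverse the sign of the $n$-photon component of a mode. Here I derive the law behind Olsen's numbers, with a bound valid for every crystal length. I then show that $O(\log\log n)$ crystals, separated only by ordinary phase shifters, convert the whole pump with probability tending to one.

The same equations describe $n$ inverted atoms in an empty cavity. There, phase control is known to reach every state with the same excitation number [3,4], and a slow continuous sweep gives almost complete transfer [5]. These results supply no short sequence. For the related task of preparing a Fock state of one oscillator, amplitude amplification takes $O(n^{1/4})$ steps [6], and Kerr phases have been used as lenses in Fock space [7]. My construction also uses lenses, but needs no Kerr medium. It draws on the travelling-wave picture of Bonifacio and Preparata [8], on semiclassical quantization as developed for second harmonic generation [9], and on stationary-phase beam shaping [10].

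Let $|k\rangle$ contain $k$ pairs and $n-k$ pump photons, and let $N|k\rangle=k|k\rangle$. Put $\nu=n+1$ and $\tau=\kappa\sqrt\nu\,t$, where $\kappa$ is the coupling. A crystal acts as $U(\tau)=e^{\tau A}$, with

$$(A\psi)_k=b_k\psi_{k-1}-b_{k+1}\psi_{k+1},\qquad b_k=k\sqrt{1-k/\nu}.$$

The probability of complete conversion is $P_n(\tau)=|\langle n|U(\tau)|0\rangle|^2$. Write $\mu_{\max}=\sup_\tau P_n(\tau)$ and $\tau_n=\frac12\ln(16\nu)$.

**Theorem 1.** *For every fixed $S$, uniformly for $-\tau_n\le\sigma\le S$,*

$$\sqrt\nu\,P_n(\tau_n+\sigma)-2\sqrt{2\pi}\,\exp(-2\sigma-e^{-2\sigma})\longrightarrow0 .$$

*The first-passage peak therefore has height $(2\sqrt{2\pi}/e+o(1))/\sqrt\nu$, where $2\sqrt{2\pi}/e=1.844\ldots$ Over all times,*

$$\limsup_{n\to\infty}\sqrt\nu\,\mu_{\max}\le\frac{\Gamma(1/4)^4}{\pi^3\sqrt{2\pi}}=2.223\ldots$$

The table compares the peak formula with the published values.

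| $n$ | 10 | 100 | 500 | $10^3$ | $10^4$ |
|---|---|---|---|---|---|
| Ref. [1] | 0.5243 | 0.1822 | 0.0823 | 0.0582 | 0.0184 |
| $2\sqrt{2\pi}/(e\sqrt\nu)$ | 0.5561 | 0.1835 | 0.0824 | 0.0583 | 0.0184 |

Theorem 1 also limits the scheme of Ref. [2], whose gates are $Z_n=1-2|n\rangle\langle n|$. Following the hybrid argument of Ref. [11], remove these gates one at a time, starting with the first. Each removal changes the output by at most $2\sqrt{\mu_{\max}}$ in norm. With $m$ gates and any crystal lengths, the conversion probability is thus at most $(2m+1)^2\mu_{\max}$. It can tend to one only if $m\ge n^{1/4}/3$ for large $n$.

Phase shifters remove this obstacle. Call a sequence of crystals separated by signal phase shifts $e^{i\phi N}$ a *cascade*. Negative lengths are allowed, because $U(-\tau)=e^{i\pi N}U(\tau)e^{-i\pi N}$. Adjacent crystals merge, so a cascade with $K-1$ shifters has $K$ crystals.

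**Theorem 2.** *For every $\epsilon>0$ there is a constant $K_\epsilon$ such that, for all sufficiently large $n$, some cascade of at most $6\ln\ln n+K_\epsilon$ crystals takes $|0\rangle$ to $|n\rangle$ with probability at least $1-\epsilon$. Its total interaction time is $O(\ln n\,\ln\ln n/\kappa\sqrt n)$.*

Letting $\epsilon$ decrease slowly gives probability tending to one with $7\ln\ln n$ crystals.

**Corollary.** *For all sufficiently large $n$, conversion with probability exactly one is possible with two NSGs and $18\ln\ln n+O(1)$ crystals.*

*Proof.* Take the cascade for $\epsilon=1/2$ and shrink its lengths continuously until the probability is exactly $1/4$. Call the result $\mathcal U$, and let $a=\langle n|\mathcal U|0\rangle$. An NSG on the pump acts as $Z_0=1-2|0\rangle\langle0|$. One round of amplitude amplification [12] gives $\mathcal UZ_0\mathcal U^{-1}Z_n\mathcal U|0\rangle=-2a|n\rangle$, and $|2a|=1$. ∎

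To prove the theorems I represent the state as a wave packet on a line. A crystal translates the packet, and a phase shifter imprints a phase on it. A full cycle of depletion and back-conversion acts as a Fourier transform. The target is a Gaussian of width about $n^{-1/2}$, and each focusing stage raises the width to its eleventh power. Below, Fourier transforms are unitary, $\|\cdot\|$ is the Hilbert-space norm, and $C$ is independent of $n$.

Represent the pump annihilation operator on $L^2(dy)$ by $c=\sqrt\nu\,y+\partial_y/(2\sqrt\nu)$, and identify $|k\rangle$ with its Hermite function $h_{n-k}$. Then $\sqrt\nu A=c(\nu-c^\dagger c)-(\nu-c^\dagger c)c^\dagger$ and $N=n-c^\dagger c$. Expanding gives the exact expressions

$$A=(1-y^2)\partial_y-y+\frac{\partial_y^3}{4\nu^2},\qquad \frac{N+1/2}{\nu}=1-y^2+\frac{\partial_y^2}{4\nu^2}.\tag{1}$$

Both commute with the projector $\Pi$ onto $h_0,\dots,h_n$.

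Put $y=\tanh s$, and let $(Wf)(y)=f(s)\cosh s$ for $|y|<1$, and zero elsewhere. This is an isometry from $L^2(ds)$, so $J=\Pi W$ is a contraction. Without their last terms, the operators in Eq. (1) act on $f$ as $\partial_s$ and $\operatorname{sech}^2s$. I write $X=-iA$ and $D=-i\partial_s$.

**Lemma 1.** *Let $f$ be smooth and supported in $[-S,S]$.*

*(a) If $f(\cdot+t)$ is also supported there, then*

$$\|U(t)Jf-Jf(\cdot+t)\|\le C|t|e^{6S}\nu^{-2}\|f\|_{H^3}.$$

*(b) Let $\Theta(s)=\sum_{i=1}^d\lambda_i\operatorname{sech}^2(s-s_i)$, with $|s_i|\le S$ and $1+\sum|\lambda_i|\le\Lambda$. Suppose $\|f\|_{H^m}\le B\Lambda^m$ for $0\le m\le3$. Then the cascade $\prod_iU(-s_i)e^{i\lambda_i(N+1/2)/\nu}U(s_i)$, which I call a mask, maps $Jf$ to $Je^{i\Theta}f$ with error at most $C_{S,d}B\Lambda^3\nu^{-2}$.*

*Proof.* Since $\partial_y=\cosh^2s\,\partial_s$, we have $\|\partial_y^mWf\|\le Ce^{2mS}\|f\|_{H^m}$. Duhamel's formula for the first operator in Eq. (1) gives (a). For the second operator it shows that $e^{i\lambda(N+1/2)/\nu}$ multiplies $f$ by $e^{i\lambda\operatorname{sech}^2s}$, with error at most

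$$\frac{|\lambda|}{4\nu^{2}}\sup_{0\le\theta\le1}\big\|\partial_y^2We^{i\theta\lambda\operatorname{sech}^2s}f\big\|.$$

Every intermediate function in (b) is supported in $[-2S,2S]$ and has $H^m$ norm at most $CB\Lambda^m$. Adding the errors proves (b). ∎

Let $\Phi_w(s)=(2\pi w^2)^{-1/4}e^{-s^2/4w^2}$. Let $\tilde\Phi_w$ be $\Phi_w$ times a fixed smooth cutoff, supported in $[-1,1]$ and equal to one near zero. For $w\le1/2$, we have $\|\tilde\Phi_w-\Phi_w\|\le Cw$ and $\|\tilde\Phi_w\|_{H^m}\le Cw^{-m}$. If $\eta$ is a fixed change of variable with $\eta(0)=0$ and $|\eta'(0)|=1$, Taylor expansion gives

$$\big\||\eta'|^{1/2}\,\Phi_w\circ\eta-\Phi_w\big\|\le Cw.\tag{2}$$

The pump vacuum $h_0$ equals $\Phi_{w_*}$ with $w_*=1/(2\sqrt\nu)$. Taking $\eta=\operatorname{artanh}$ therefore identifies the target:

$$|n\rangle=J\Phi_{w_*}+O(\nu^{-1/2}).\tag{3}$$

The first crystal produces a much broader packet.

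**Lemma 2.** *With $f_0(s)=\sqrt2\exp(-s-\frac12e^{-2s})$, we have $\|U(\tau_n)|0\rangle-Jf_0\|\to0$.*

*Proof.* Since $\|f_0\|=1$ and $J$ is a contraction, it suffices to show that the overlap of $U(\tau_n)|0\rangle$ with $J\varphi$ tends to $\int\varphi f_0$ for every real $\varphi\in C_c^\infty$.

With $b_k$ replaced by $k$, the solution is $\psi_k(\tau)=\operatorname{sech}\tau\tanh^k\tau$. Set $b_k=0$ for $k>n$. Then $0\le k-b_k\le k^2/\nu$, and Duhamel's formula gives

$$\|U(\tau)|0\rangle-\psi(\tau)\|\le Ce^{4|\tau|}/\nu.\tag{4}$$

Let $M=\nu^{2/5}$ and $e^{2\tau'}=4M$. At $\tau'$ this error is $O(\nu^{-1/5})$, and $\sqrt M\psi_k(\tau')\to e^{-\xi/2}$, where $\xi=k/M$.

Put $\varphi_1=\varphi(\cdot-\tau_n+\tau')$. Since $e^{2(\tau_n-\tau')}=4\nu^{3/5}$, Lemma 1(a) gives $U(\tau_n-\tau')J\varphi_1=J\varphi+O(\nu^{-1/5}\ln\nu)$. It remains to find the overlap of $J\varphi_1$ with $\psi(\tau')$.

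The function $g=W\varphi_1$ varies on the scale $\delta=\nu^{-3/5}$, and $|\hat g(p)|\le C_m\delta^{1/2}(1+\delta|p|)^{-m}$ for every $m$. Frequencies $|p|>\nu^{0.65}$ are therefore negligible. For $j=n-k$ with $k=O(M)$, put $y_j^2=(j+\frac12)/\nu$. The Hermite equation reads

$$\hat h_j''+(y_j^2-p^2/4\nu^2)\hat h_j=0.$$

For $|p|\le\nu^{0.65}$ the last term causes a relative error $O(|p|^3/\nu^2)=o(1)$. Stirling's formula for the Hermite data at $p=0$ then gives

$$\hat h_j(p)=(4\pi\nu)^{-1/2}\big[e^{-ipy_j}+(-1)^je^{ipy_j}+o(1)\big].$$

Hence $\int h_jg=(2\nu)^{-1/2}[g(y_j)+o(\delta^{-1/2})]$. Since $1-y_j^2=(k+\frac12)/\nu$,

$$\sqrt M\,(J\varphi_1)_k\to(2\xi)^{-1/2}\varphi(-\tfrac12\ln\xi),$$

uniformly on compact subsets of $0<\xi<\infty$. The weight of $\psi(\tau')$ outside a large such set is small. The overlap therefore tends to

$$\int_0^\infty(2\xi)^{-1/2}\varphi(-\tfrac12\ln\xi)\,e^{-\xi/2}\,d\xi=\int\varphi f_0.\qquad∎$$

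*Proof of Theorem 1.* For $\varphi\in L^2$ supported in a fixed interval, put

$$v_\varphi=(\nu/2\pi)^{1/4}\int\varphi(\sigma)U(-\sigma)|n\rangle\,d\sigma .$$

Equation (3) and Lemma 1(a), applied to $\tilde\Phi_{w_*}$, give $U(-\sigma)|n\rangle=J\Phi_{w_*}(\cdot-\sigma)+O(\nu^{-1/2})$. The function $(\nu/2\pi)^{1/4}\Phi_{w_*}$ is an approximate identity of unit mass. Hence

$$\|v_\varphi\|\le C\|\varphi\|,\qquad\|v_\varphi-J\varphi\|\to0.\tag{5}$$

Let $G(\tau)=(\nu/2\pi)^{1/4}\langle n|U(\tau)|0\rangle$. Pair $v_\varphi$ with $U(\tau)|0\rangle$ and with $AU(\tau)|0\rangle$, both of norm at most one. By duality, $G$ is bounded in $H^1$ on every unit interval, uniformly in $n$. It is therefore bounded and equicontinuous. Lemma 2 and Eq. (5) give weak convergence of $G(\tau_n+\cdot)$ to $f_0$, and so the convergence is locally uniform.

For earlier times, $b_k\le k$ implies $d\langle N\rangle/d\tau\le\langle2N+1\rangle$, so $\langle N+\frac12\rangle\le e^{2\tau}/2$. If $\tau\ge0$ and $\tau-\tau_n\to-\infty$, it follows that $\|(N+\frac12)U(\tau)|0\rangle\|=o(\nu)$. For $\varphi\in C_c^\infty$, Eq. (1) gives

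$$J\varphi=\nu^{-1}(N+\tfrac12)J(\varphi\cosh^2s)+o(1).$$

Thus $G(\tau+\cdot)$ tends to zero weakly, and hence locally uniformly. This proves the first assertion.

For the second, let $\omega(x)=\operatorname{sech}^{1/2}(\pi x/2)$. At every time, Cauchy–Schwarz gives

$$P_n(\tau)\le\langle n|\omega(X)|n\rangle\,\langle0|\omega(X)^{-1}|0\rangle.$$

Let $m_n$ be $\sqrt{2\pi\nu}$ times the spectral measure of $X$ in $|n\rangle$, so that $\|v_\varphi\|^2=\int|\hat\varphi|^2dm_n$. Taking $\varphi=e^{ix_0\sigma}$ on $[-1,1]$ in Eq. (5) bounds the $m_n$-mass of every unit interval uniformly. Equation (5) also gives $\limsup\int|\hat\varphi|^2dm_n\le\int|\hat\varphi|^2dx$. Approximating $\omega^{1/2}$ in the Schwartz topology by such $\hat\varphi$ yields $\limsup\int\omega\,dm_n\le\int\omega\,dx$.

By Eq. (4), $\langle0|U(\tau)|0\rangle\to\operatorname{sech}\tau$, so the spectral measure in $|0\rangle$ tends weakly to $\frac12\omega^2dx$. Its even moments are sums of products of the $b_k$, and are at most their values for $b_k=k$. Hence $\langle0|\cosh X|0\rangle\le\sec1$. Since $\omega^{-1}\le e^{\pi|x|/4}$, uniform integrability gives $\langle0|\omega(X)^{-1}|0\rangle\to\frac12\int\omega$.

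The resulting bound is $(\int\omega)^2/(2\sqrt{2\pi})$, and $\int\omega=2\Gamma(1/4)^2/(\pi\sqrt{2\pi})$. ∎

Translations and masks cannot narrow the packet. Focusing comes from a complete cycle, during which the packet leaves the region covered by Lemma 1. Only the spectrum is needed to describe the cycle.

**Lemma 3.** *Every eigenvalue $x$ of $X$ with $1\le x\le\nu^{2/3}$ satisfies*

$$\exp\big[ix\ln(16e\nu/x)\big]=(-1)^n+O\big(x^{-1}+x^3\nu^{-2}\ln\nu\big).$$

*Proof.* We may assume $x$ is large. By Eq. (1), the Fourier transform $\phi(p)$ of an eigenfunction, which is a polynomial times a Gaussian, obeys

$$(p\phi')'+(p-p^3/4\nu^2-x)\phi=0.$$

Its power series is determined by $\phi(0)$, so take $\phi(0)=1$. The equation then shows that $\phi,\phi'>0$ on $(0,x]$. The function $u=\sqrt p\,\phi$ satisfies

$$u''+\Big(Q+\frac1{4p^2}\Big)u=0,\qquad Q=1-\frac xp-\frac{p^2}{4\nu^2}.$$

We have $u'/u>0$ at $p=x/2$. Decay at infinity gives $u'/u<0$ at $p=3\nu$.

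I use the following standard connection formula ([13], Ch. 11). Consider $u''+(\Lambda^2q+q_1)u=0$ on a fixed compact interval, with $q$ and $q_1$ uniformly smooth. Suppose that $q'$ is uniformly positive and that $q$ has a zero bounded away from the ends. A real solution with $u'/u\ge0$ at the left end then matches, at the right end, a multiple of $q^{-1/4}\sin(\Lambda\int\sqrt q+\pi/4)$ and its derivative. The integral starts at the zero, and the phase error is $O(1/\Lambda)$. The sign condition makes the admixture of the other Airy solution exponentially small.

After rescaling, this applies on $[x/2,2x]$ with $\Lambda=x$. It applies on the reflected interval $[\nu,3\nu]$ with $\Lambda=\nu$. Between them $Q\ge1/4$, and the Liouville–Green error ([13], Ch. 6) is at most

$$C\int_{2x}^{\nu}(|Q''|+Q'^2+p^{-2})\,dp=O(1/x).$$

Matching shows that the integral $I=\int\sqrt Q\,dp$ between the two positive zeros of $Q$ lies within $O(1/x)$ of $\pi(\mathbb Z+\frac12)$.

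Put $\delta=x/2\nu$ and $I=2\nu\mathcal I(\delta)$, so that $\mathcal I(0)=\pi/4$. The roots of $z-z^3-\delta$ are

$$e_3=1-\delta/2+O(\delta^2),\qquad e_2=\delta+O(\delta^3),\qquad e_1=-1-\delta/2+O(\delta^2).$$

Differentiation gives a complete elliptic integral ([14], Eq. 256.00),

$$-2\mathcal I'(\delta)=\int_{e_2}^{e_3}\frac{dz}{\sqrt{z(z-z^3-\delta)}}=\frac{2\mathbf K}{\sqrt{e_3(e_2-e_1)}},$$

whose complementary modulus satisfies

$$k'^2=\frac{e_2(e_3-e_1)}{e_3(e_2-e_1)}=2\delta\,[1-\delta+O(\delta^2)].$$

Now $\mathbf K=\ln(4/k')+\frac14k'^2[\ln(4/k')-1]+O(k'^4|\ln k'|)$, and $e_3(e_2-e_1)=1+\delta+O(\delta^2)$. The terms of first order in $\delta$ cancel, leaving $-2\mathcal I'=\ln(8/\delta)+O(\delta^2|\ln\delta|)$. Integration gives

$$2I=\pi\nu-x\ln(16e\nu/x)+O(x^3\nu^{-2}\ln\nu).$$

The lemma follows from $e^{2iI}=-1+O(1/x)$. ∎

For $f\in L^2(ds)$, write $f(s)=r^{1/2}g(r)$ with $r=e^s$, and extend $g$ by zero to $r<0$. Define a contraction $\mathcal F_R$ by

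$$(\mathcal F_Rf)(s)=\rho^{1/2}\hat g(\rho),\qquad\rho=Re^{-s}.$$

From here on, states are compared up to an overall phase.

**Lemma 4.** *Fix $S$, $B$ and $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$. Let $1\le R\le2\nu^{6/11}$. Let $f$ be smooth and supported in $[-S,S]$, with $\|f\|\le1$ and $\|f\|_{H^3}\le BR^3$. A crystal of length $T=\ln(16\nu/R)$ maps $Jf$ to $J\mathcal F_Rf$ with error at most*

$$2\|(1-\chi(D/R))f\|+C/R+C\nu^{-1/11}.$$

*Proof.* Put $m(x)=\chi(x/R)\,e^{i[x\ln(x/R)-x]}$. By Lemma 3,

$$U(T)\chi(X/R)=(-1)^nm(X)+O(R^{-1}+\nu^{-1/11})$$

in operator norm. The Fourier transform of $r^{-1/2+ix}$ on $r>0$ shows that $\mathcal F_R$ is a function of $D$, with multiplier

$$(2\pi)^{-1/2}e^{-i\pi/4}e^{\pi x/2}\,\Gamma(\tfrac12+ix)\,R^{-ix}.$$

Stirling's formula then gives $e^{i\pi/4}\mathcal F_R\chi(D/R)=m(D)+O(1/R)$.

To compare $m(X)$ with $m(D)$, write $m(x)=\int\check m(t)e^{ixt}dt$. The derivative of the phase of $m$ is $\ln(x/R)$, which is bounded on its support. Two integrations by parts give $|\check m(t)|\le C/(Rt^2)$ outside a fixed interval. Inside that interval, Plancherel's theorem gives $\int|\check m|\le C\sqrt R$. Lemma 1(a) now yields

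$$\|m(X)Jf-Jm(D)f\|\le C/R+CR^{7/2}\nu^{-2},$$

and $R^{7/2}\nu^{-2}\le C\nu^{-1/11}$. The same estimate holds with $\chi(x/R)$ in place of $m$. Inserting $\chi(X/R)$ before $Jf$, and removing $\chi(D/R)$ at the end, each cost at most $\|(1-\chi(D/R))f\|$ plus such an error. ∎

**Lemma 5.** *Let $w\le1/2$ and $w^{11}\le w'\le w$, and suppose that $R=1/(2ww')\le2\nu^{6/11}$. A cascade with 14 phase shifters maps $J\Phi_w$ to $J\Phi_{w'}$ with error at most $C(w+\nu^{-1/11})$, where $C$ is an absolute constant.*

*Proof.* The lens is an explicit mask. For $i=1,\dots,7$, let $a_i=\cos[(2i-1)\pi/14]$ and $s_i=\operatorname{artanh}a_i$. The $a_i$ are the zeros of the Chebyshev polynomial $T_7$. Evaluating $T_7'/T_7$ at $1/y$, with $y=\tanh s$ and $q=\tanh(s/2)$, gives

$$\frac17\sum_i\frac{1+y}{1-a_iy}=e^s\,\frac{1-q^{14}}{1+q^{14}}.$$

Differentiating with respect to $s$ gives

$$V(s):=\frac17\sum_i\frac{\operatorname{sech}^2(s-s_i)}{1-a_i}=e^s+O(|s|^{13}),\qquad|s|\le1.\tag{6}$$

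The stage consists of the mask $RV(s)$, the crystal of Lemma 4, and the mask $RV(-s)$.

Since $1/w\le1/w'\le R$, Lemma 1(b) applies to both masks with $\Lambda=O(R)$. Their errors are $O(R^3\nu^{-2})$. By Eq. (6), replacing $RV(\pm s)$ by $Re^{\pm s}$ on $\tilde\Phi_w$ or $\tilde\Phi_{w'}$ costs at most $CRw^{13}\le Cw$.

The first mask thus produces $f=e^{iRe^s}\tilde\Phi_w$, for which

$$\|(D/R-1)f\|\le C(w+1/wR)\le Cw.$$

Choose a fixed $\chi$ equal to one near 1. Since $1/R\le w$, Lemma 4 has error $O(w+\nu^{-1/11})$.

By Eq. (2), $f$ corresponds to $g(r)=e^{iRr}\Phi_w(r-1)+O(w)$. The transform of this Gaussian is $e^{-i(\rho-R)}\Phi_{1/(2w)}(\rho-R)$. Using Eq. (2) again,

$$\begin{aligned}\mathcal F_Rf&=e^{iR-iRe^{-s}}\,e^{-s/2}\,\Phi_{w'}(e^{-s}-1)+O(w)\\&=e^{iR-iRe^{-s}}\,\tilde\Phi_{w'}+O(w).\end{aligned}$$

The second mask removes the remaining $s$-dependent phase. ∎

*Proof of Theorem 2.* Fix $0<w_0\le1/e$ and $\delta>0$. I first reshape $f_0$ into $\Phi_{w_0}$, using a number of shifters independent of $n$.

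Any continuous phase on a compact interval is a uniform limit of mask phases. Indeed, with $a=\tanh s_i$,

$$\operatorname{sech}^2(s-s_i)=\frac{(1-a^2)(1-y^2)}{(1-ay)^2}.$$

Derivatives in $a$ at zero generate all $(1-y^2)y^j$, and Weierstrass's theorem applies.

Write $f_0=r^{1/2}g_0(r)$. Both $g_0^2$ and $\Phi_{w_0}^2$ are smooth positive probability densities. Matching quantiles gives an increasing diffeomorphism $v$ of $(0,\infty)$ such that $s=-\ln v(r)$ carries $g_0^2dr$ to $\Phi_{w_0}^2ds$. Let $\Psi'=v$. Choose $\zeta\in C_c^\infty(0,\infty)$ with $0\le\zeta\le1$ and $\|(1-\zeta)g_0\|\le\delta$, and put

$$f=r^{1/2}e^{iR\Psi(r)}\zeta(r)g_0(r).$$

As $R\to\infty$, stationary phase gives, locally uniformly in $s$,

$$\mathcal F_Rf=e^{i\pi/4+iR[\Psi(r_s)-r_se^{-s}]}\,\zeta(r_s)\Phi_{w_0}(s)+O(1/R),\qquad v(r_s)=e^{-s}.$$

The leading term has compact support and the same norm as $f$. Since $\mathcal F_R$ is a contraction, the remainder tends to zero in $L^2$. The modulus of the leading term is within $\delta$ of $\Phi_{w_0}$.

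The local frequencies of $f$ are $Rrv(r)$. Take $\chi=1$ on a neighbourhood of the values of $rv(r)$ on the support of $\zeta$. Integration by parts then gives $\|(1-\chi(D/R))f\|\to0$.

Now fix $R$ so large that these errors, and the term $C/R$ in Lemma 4, are below $\delta$. Choose one mask within $\delta$ of $R\Psi(e^s)$, and another that cancels the phase of the leading term to within $\delta$. None of these choices involves $n$. By Lemmas 1, 2 and 4, the crystal $U(\tau_n)$, the first mask, one cycle and the second mask take $|0\rangle$ to $J\Phi_{w_0}$. The error is at most $C\delta+o(1)$, with $C$ absolute.

Next let $L$ be the largest integer with $w_*^{11^{-L}}\le w_0$. Apply Lemma 5 along the widths

$$w_0,\quad w_*^{11^{-L}},\quad w_*^{11^{-L+1}},\quad\dots,\quad w_*^{1/11},\quad w_*.$$

The first step is allowed because maximality of $L$ gives $w_*^{11^{-L}}>w_0^{11}$. For large $n$ the largest $R$ occurs in the last step, where it equals $2^{1/11}\nu^{6/11}$.

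Since $11^L\le\ln(1/w_*)\le\ln n$, these stages use at most $14(L+1)\le6\ln\ln n+14$ shifters. Their errors add to at most

$$C(2w_0+w_0^{11}+w_0^{121}+\cdots)+C(L+1)\nu^{-1/11}\le3Cw_0+o(1).$$

By Eq. (3), the output is within $C(\delta+w_0)+o(1)$ of $|n\rangle$. Choosing $\delta$ and $w_0$ small in terms of $\epsilon$ gives the required probability. Each cycle has length at most $\ln(16\nu)$ and each mask has bounded length, which gives the stated time. ∎

Olsen's numbers thus reflect an $n^{-1/2}$ law that no choice of crystal length can evade, and the scheme of Ref. [2] needs at least of order $n^{1/4}$ nonlinear gates to overcome it. With phase shifters, $O(\log\log n)$ crystals are enough. These results are asymptotic and concern the lossless single-mode model. I have not estimated $K_\epsilon$ or shown that the constant 2.223 is attained, and I do not know whether a bounded number of crystals would suffice.

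[1] M. K. Olsen, arXiv:1707.09139 (2017).

[2] M. Y. Niu, B. C. Sanders, F. N. C. Wong, and J. H. Shapiro, Phys. Rev. Lett. **118**, 123601 (2017).

[3] M. Keyl, R. Zeier, and T. Schulte-Herbrüggen, New J. Phys. **16**, 065010 (2014).

[4] P. Deliyannis and I. Marvian, arXiv:2606.12906 (2026).

[5] N. A. Sinitsyn and F. Li, arXiv:1602.03136 (2016); C. Sun and N. A. Sinitsyn, arXiv:1606.08430 (2016).

[6] S. Jin *et al.*, arXiv:2602.12156 (2026); T. Roy, arXiv:2608.23389 (2026).

[7] M. Li *et al.*, arXiv:2601.05118 (2026); Y. Xu *et al.*, arXiv:2601.10325 (2026).

[8] R. Bonifacio and G. Preparata, Phys. Rev. A **2**, 336 (1970).

[9] G. Álvarez and R. F. Álvarez-Estrada, J. Phys. A **28**, 5767 (1995); see also B. Nougmanov, arXiv:2608.02788 (2026).

[10] L. A. Romero and F. M. Dickey, J. Opt. Soc. Am. A **13**, 751 (1996).

[11] C. H. Bennett, E. Bernstein, G. Brassard, and U. Vazirani, SIAM J. Comput. **26**, 1510 (1997).

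[12] G. Brassard, P. Høyer, M. Mosca, and A. Tapp, Contemp. Math. **305**, 53 (2002).

[13] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).

[14] P. F. Byrd and M. D. Friedman, *Handbook of Elliptic Integrals for Engineers and Scientists* (Springer, 1971).
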